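\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,array,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A First Moment Proof of the Coding Theorem\\ for Noisy Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks $K$ defective items among $N$ from the outcomes of $T$ pooled tests. Atia and Saligrama gave a single-letter mutual information condition on $T$ under which a random design and Maximum Likelihood (ML) decoding find the defective set. Their proof uses error exponents, and a later proof uses an auxiliary threshold decoder. We give a proof of a few lines that needs neither and has no parameter to choose. Given the true codewords and the outcomes, the expected likelihood of a wrong set equals the likelihood of its intersection with the defective set. One application of Markov's inequality to the total likelihood of the wrong sets, followed by the law of large numbers, then proves the theorem.

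The same bound covers a growing number of defectives. For every binary-output test channel whose mutual information is bounded away from zero, the condition remains sufficient with its exact constant when $K=N^{o(1)}$. With additive noise $q$ and dilution $u$ acting together, $O\big(\frac{K\log N}{(1-q)(1-u)^2}\big)$ tests suffice for all $2\le K<N$.
\end{abstract}

\section{Introduction}
Group testing began with Dorfman's proposal to screen blood samples in pools \cite{dorfman}, and it now serves as a model for problems in biology, multiple access communication and sparse recovery \cite{survey}. A population of $N$ items contains an unknown set $S$ of $K$ defectives. A non-adaptive design fixes $T$ pools in advance, and each pool returns a possibly noisy indication of whether it contains a defective. The question is how large $T$ must be for $S$ to be recovered with small error probability.

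The information theoretic treatment of this question goes back to Malyutov and his coauthors \cite{malyutov,mateev}; see also \cite{dyachkov}. The set $S$ is regarded as a message, and the rows of the design as codewords. Atia and Saligrama \cite[Theorem III.1]{AS} showed that, for an i.i.d.\ random design, the error probability $P_e$ satisfies $\lim_{K\to\infty}\lim_{N\to\infty}P_e=0$ whenever
\begin{equation}
T>(1+\epsilon)\max_{1\le i\le K}\frac{\log\big[\binom{N-K}{i}\binom{K}{i}\big]}{I_i}.
\label{eq:AS}
\end{equation}
Here $I_i$ is the information that one test carries about the inputs of $i$ defectives when the other $K-i$ inputs are known. The difficulty, compared with ordinary channel coding, is that a wrong set may share codewords with $S$.

The proof in \cite{AS} adapts Gallager's method \cite{gallager}. It tilts the likelihood ratio by a parameter $s$, raises a union bound to a power $\rho$, and expands the resulting exponent $E_o(\rho)$ around zero. The overlaps make this delicate, and the central lemma was later corrected \cite{correction}. The method was extended to more general models in \cite{aldridge,AAS}.

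The simplest earlier proof that we know is that of Scarlett and Cevher \cite{SCsoda,SC}, which is also presented in \cite[Section 4.2]{survey}. It introduces a decoder that accepts a candidate set if $2^K-1$ information densities all exceed prescribed thresholds. The probability that a wrong set passes is bounded by a union bound and a change of measure. The probability that the true set fails is bounded by concentration, and the thresholds are chosen to make both small. A decoder with a single threshold is analyzed for the related random access problem in \cite{YKE}. Further work gives exact thresholds for particular channels when $K$ is a power of $N$ \cite{SCsoda,CS}.

In this paper we analyze the ML decoder through the first moment of one random variable, the sum of the likelihoods of all wrong sets. The device comes from channel coding with independent codewords. The closest argument is that of Yassaee, Aref and Gohari \cite{YAG}, who apply Jensen's inequality to such a sum. The bound we obtain is a relaxed form of the random coding union bound \cite{PPV}, and a bound of the same shape for two users with separate codebooks appears in \cite{LA}. Our contribution is the observation that shared codewords cost this argument only one identity, equation (\ref{eq:identity}) below. This has the following advantages.
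\begin{itemize}
\item {\bf Nothing to construct or tune:} There is no auxiliary decoder, threshold or error exponent. The complete proof is in Sections \ref{sec:pfthm} and \ref{sec:pflem}.
\item {\bf Full strength:} We prove (\ref{eq:AS}) sufficient for the same design and decoder as in \cite{AS}, over arbitrary discrete alphabets. The factor $\binom Ki$ is not needed.
\item {\bf Growing number of defectives:} One lemma replaces the channel-by-channel estimates of $E_o''$ in \cite[Appendix C]{AS}.
\end{itemize}
Table \ref{tab:summary} compares the three proofs. All three sort the wrong sets by their overlap with $S$, and the likelihood ratios we use are the exponentiated information densities of \cite{SC}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Error exponents \cite{AS,correction} & Thresholding \cite{SCsoda,SC} & This paper\\ \hline
Decoder analyzed & ML & auxiliary, $2^K-1$ checks per set & ML\\ \hline
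Error events & one per overlap size & true set fails; a wrong set passes & one\\ \hline
Parameters to choose & $s,\rho$ & $\gamma_1,\ldots,\gamma_K$ & none\\ \hline
Passage to $I_i$ & Taylor expansion of $E_o$ & law of large numbers & law of large numbers\\ \hline
\end{tabular}
\caption{Ingredients of the three proofs for fixed $K$.}
\label{tab:summary}
\end{table}

Section \ref{sec:setup} fixes the model. Section \ref{sec:main} proves the main theorem and then turns to growing $K$. Section \ref{sec:noisy} treats the noise-free, additive and dilution models, and Section \ref{sec:conclusions} concludes. The Appendix is not needed for the main theorem.

\section{Problem setup}
\label{sec:setup}
We use the model of \cite{AS}. Logarithms are natural; the base does not affect (\ref{eq:AS}).

\subsection{Notation}
\begin{itemize}
\item The defective set $S$ is uniform among the $K$-subsets of $\{1,\ldots,N\}$.
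\item The design $\X$ is an $N\times T$ matrix, independent of $S$, with i.i.d.\ entries of law $Q$. For a set $A$ of items, $\X_A$ consists of the rows indexed by $A$, and $X_A(t)$ is its $t$-th column. We omit $t$ when referring to a generic test.
\item Given $S$ and $\X$, the outcomes $Y^T=(Y(1),\ldots,Y(T))$ are independent, and $Y(t)$ has law $p(\cdot|X_S(t))$. The channel $p$ is invariant under permutations of its $K$ inputs. Both alphabets are discrete.
\item For a set $B$ of at most $K$ items, we average over the missing inputs and write
\begin{equation}
p(y|x_B)=\E\,p\big(y\,|\,x_B,\tilde X_1,\ldots,\tilde X_{K-|B|}\big),\qquad
L_B=\prod_{t=1}^T p\big(Y(t)|X_B(t)\big),
\label{eq:L}
\end{equation}
where the $\tilde X_j$ are i.i.d.\ with law $Q$. When $|B|=K$, $L_B$ is the usual likelihood. When $B\subseteq S$, it is the conditional probability of $Y^T$ given $\X_B$, and is almost surely positive.
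\item For $B\subset S$ with $|B|=K-i$, the mutual information in (\ref{eq:AS}) is
\begin{equation}
I_i=I(X_{S\setminus B};X_B,Y)=I(X_{S\setminus B};Y|X_B)=\E\log\frac{p(Y|X_S)}{p(Y|X_B)}.
\label{eq:I}
\end{equation}
The second equality holds because the inputs are independent. By symmetry the value depends only on $i$. As (\ref{eq:AS}) presupposes, we take $0<I_i<\infty$. Finiteness is automatic if either alphabet is finite.
\end{itemize}

\subsection{Noise-free and noisy cases}
In group testing the inputs and outcomes are binary. If $|x|$ denotes the number of ones in $x$, the three channels studied in \cite{AS} are instances of
\begin{equation}
p(0|x)=(1-q)\,u^{|x|},\qquad 0\le q,u<1,
\label{eq:model}
\end{equation}
with $0^0=1$. The noise-free model has $q=u=0$, the additive model has $u=0$, and the dilution model has $q=0$. This special form is used only in Section \ref{sec:noisy}.

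\subsection{Performance criteria}
A decoder estimates $S$ from $(\X,Y^T)$. Its average error probability is taken over $S$, $\X$ and $Y^T$. For a fixed design, its worst-case error probability $\lambda_{\max}$ is the largest error probability over the $\binom NK$ values of $S$.

\section{Main Result: Achievable bound}
\label{sec:main}
\subsection{Decoder}
The ML decoder returns a $K$-set $A$ that maximizes $L_A$, with ties broken arbitrarily. We write $P_e$ for its average error probability. In the analysis we condition on the value of $S$, on which none of the bounds depends.

\subsection{Probability of error analysis}
\begin{theorem}[Sufficiency]
\label{thm:main}
Fix $K$, $Q$, the channel $p$ and $\epsilon>0$. If
\begin{equation}
T\ge(1+\epsilon)\max_{1\le i\le K}\frac{\log\binom{N-K}{i}}{I_i},
\label{eq:cond}
\end{equation}
then $P_e\to0$ as $N\to\infty$.
\end{theorem}

\begin{remark}
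Condition (\ref{eq:AS}) implies (\ref{eq:cond}). Hence, under (\ref{eq:AS}), $\lim_{N\to\infty}P_e=0$ for every $K$, however $Q$ and $p$ vary with $K$. This gives $\lim_{K\to\infty}\lim_{N\to\infty}P_e=0$, which is \cite[Theorem III.1]{AS}.
\end{remark}

The theorem rests on the following bound, valid for all $N$, $K$ and $T$.

\begin{lemma}
\label{lem:first}
The error probability of the ML decoder satisfies
\begin{equation}
P_e\le\E\min\Bigg\{1,\ \sum_{B\subsetneq S}\binom{N-K}{K-|B|}\frac{L_B}{L_S}\Bigg\}.
\label{eq:first}
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:pfthm}
Fix $B\subsetneq S$ and let $i=K-|B|$. By (\ref{eq:I}), $\log(L_S/L_B)$ is a sum of $T$ i.i.d.\ variables with mean $I_i$, and (\ref{eq:cond}) forces $T\to\infty$. The weak law of large numbers and (\ref{eq:cond}) give
\[
\binom{N-K}{i}\frac{L_B}{L_S}\le\exp\Big(T\Big[\frac{I_i}{1+\epsilon}-I_i+o_P(1)\Big]\Big)\longrightarrow0
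\quad\text{in probability},
\]
where $o_P(1)$ tends to zero in probability. The sum in (\ref{eq:first}) has $2^K-1$ such terms, so $P_e\to0$ by bounded convergence. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:first}}
\label{sec:pflem}
Let $A$ be a $K$-set. The entries of $\X_{A\setminus S}$ are i.i.d.\ with law $Q$ and independent of $(\X_S,Y^T)$. Averaging over them, test by test, is exactly the averaging in (\ref{eq:L}), so
\begin{equation}
\E\big[L_A\,\big|\,\X_S,Y^T\big]=L_{A\cap S}.
\label{eq:identity}
\end{equation}
An error implies $\sum_{A\ne S}L_A\ge L_S$, where the sum runs over $K$-sets. By Markov's inequality and (\ref{eq:identity}),
\[
\Pr\big[\text{error}\,\big|\,\X_S,Y^T\big]\le\sum_{A\ne S}\frac{L_{A\cap S}}{L_S}
=\sum_{B\subsetneq S}\binom{N-K}{K-|B|}\frac{L_B}{L_S},
\]
since exactly $\binom{N-K}{K-|B|}$ sets $A$ meet $S$ in $B$. The left side is also at most $1$. Taking expectations gives (\ref{eq:first}). \hfill$\blacksquare$

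\bigbreak
\noindent{\bf Relation to threshold decoding:}
The shorter argument loses nothing at finite length. For any $\gamma_1,\ldots,\gamma_K$, either one of the events below occurs or every ratio $L_B/L_S$ in (\ref{eq:first}) is less than $e^{-\gamma_{K-|B|}}$. Therefore
\[
P_e\le\Pr\Bigg[\bigcup_{B\subsetneq S}\Big\{\log\frac{L_S}{L_B}\le\gamma_{K-|B|}\Big\}\Bigg]
+\sum_{i=1}^K\binom Ki\binom{N-K}{i}e^{-\gamma_i}.
\]
This is the bound from which the proofs in \cite{SCsoda,survey} proceed. Lemma \ref{lem:first} implies it for every choice of thresholds at once.

\subsection{General case where $K$ grows with $N$}
\label{sec:general}
The proof of the main theorem is complete. Atia and Saligrama also treat $K=o(N)$ for their three channels, at the cost of a factor $\log^2K$ in two of them. In that regime the number of terms in (\ref{eq:first}) grows, and we need a quantitative substitute for the law of large numbers. It leads to the following result.

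\begin{theorem}
\label{thm:growing}
For all $\epsilon,\eta>0$ there is $\rho>0$ with the following property. For all $K<N$, every $Q$ and every binary-output channel with $I_K\ge\eta$,
\begin{equation}
T\ge(1+\epsilon)\,\frac{K\,(\log N+\rho^{-1}\log K)}{I_K}
\quad\Longrightarrow\quad P_e\le2N^{-\rho\epsilon/2}.
\label{eq:growing}
\end{equation}
\end{theorem}

\begin{remark}
Suppose that $I_K\ge\eta$. If $K=N^{o(1)}$, then $\log\binom{N-K}{K}\sim K\log N$. Applying the theorem with $\epsilon/2$ shows that (\ref{eq:AS}) remains sufficient as it stands. The constant is optimal for the given $Q$, since Fano's inequality gives $(1-P_e)\log\binom NK\le TI_K+\log2$. For any $2\le K=o(N)$, the bound $\log\binom{N-K}{K}\ge K\log(N/K-1)$ shows that (\ref{eq:AS}) is sufficient up to a factor $O(\log K)$.
\end{remark}

The substitute is the next lemma, which is proved in the Appendix.

\begin{lemma}
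\label{lem:exp}
Let $\delta,\rho\in(0,1)$ and $c=(1-\rho)\delta^\rho$. If $p(Y|X_B)\ge\delta\,p(Y|X_S)$ almost surely for every $B\subset S$, then
\begin{equation}
P_e\le2K\big(Ne^{-cTI_K/K}\big)^{\rho}.
\label{eq:exp}
\end{equation}
\end{lemma}

A decoder can enforce the hypothesis of the lemma by adding noise to the outcomes. Randomizing the data to bound likelihood ratios is a known device in density estimation \cite{YB}. Since $S$ is uniform, ML decoding minimizes the average error probability among all decoders, including randomized ones. Any bound on $P_e$ for the noisier channel therefore holds for the original one.

\begin{IEEEproof}[Proof of Theorem \ref{thm:growing}]
Let $h$ be the binary entropy function. Choose $\delta<1/2$, and then $\rho$, so small that $c=(1-\rho)\delta^\rho$ satisfies
\[
c\,\Big(1-\frac{h(\delta)}{\eta}\Big)(1+\epsilon)\ge1+\frac\epsilon2.
\]
Replace each outcome by $Y'=Y\oplus W$, with independent Bernoulli($\delta$) variables $W$. All transition probabilities of the new channel lie in $[\delta,1]$, so Lemma \ref{lem:exp} applies to it. Its mutual information $I_K'$ satisfies
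\[
I_K\le I(X_S;Y',W)\le I_K'+h(\delta),
\]
so $I_K'\ge(1-h(\delta)/\eta)I_K$. Hence $cTI_K'/K\ge(1+\epsilon/2)\log N+\rho^{-1}\log K$. Substituting in (\ref{eq:exp}) proves the theorem.
\end{IEEEproof}

\begin{remark}
If $Q$ has finite support and smallest positive mass $Q_{\min}<1$, then by (\ref{eq:L}) every channel satisfies the hypothesis of Lemma \ref{lem:exp} with $\delta=Q_{\min}^K$. Choose $\rho$ with $c(1+\epsilon)\ge1+\epsilon/2$. For fixed $K$ and $Q$, the term $i=K$ of (\ref{eq:cond}) then gives $P_e=O(N^{-\rho\epsilon/2})$ uniformly over all channels. For such $Q$, Theorem \ref{thm:main} thus holds even when the noise depends on $N$.
\end{remark}

\section{Noise-free and Noisy Group Testing}
\label{sec:noisy}
One calculation gives all the exact recovery scalings in \cite[Table I]{AS}. It also gives \cite[Theorems V.2, VI.2 and VI.5]{AS}, which concern growing $K$, without the factor $\log^2K$. The removal of such factors is not new \cite{AAS,SC}. We include the result to show that it follows from the same bound.

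\begin{theorem}
\label{thm:noisy}
Let $2\le K<N$, let $Q$ be Bernoulli($1/K$), and consider the channel (\ref{eq:model}). If
\[
T\ge\frac{1024\,K\log N}{(1-q)(1-u)^2},
\]
then $P_e\le2/\sqrt N$. If $T$ is at least $K$ times this bound, some design has $\lambda_{\max}\le2/\sqrt N$.
\end{theorem}

\begin{IEEEproof}
Independently in each test, with probability $1/2$, replace the outcome by a fresh bit that equals $0$ with probability $(1-q)/2$. The new channel outputs $0$ with probability
\[
a(x)=\frac{1-q}{4}\big(1+2u^{|x|}\big)\in\Big[\frac{1-q}{4},\frac{3(1-q)}{4}\Big],
\]
and outputs $1$ with probability at least $1/4$. So Lemma \ref{lem:exp} applies to it with $\delta=1/4$, $\rho=1/2$ and $c=1/4$.

We next bound its mutual information $I_K'$. The inequality $\log z\le z-1$, applied to $z=\sqrt{P'/P}$, gives $D(P\|P')\ge\sum_y(\sqrt{P(y)}-\sqrt{P'(y)})^2$. Keeping only $y=0$ and writing $a=a(X_S)$, we get
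\[
I_K'\ge\E\big(\sqrt a-\sqrt{\E a}\big)^2\ge\frac{\Var a}{3(1-q)}=\frac{1-q}{12}\Var\big(u^{|X_S|}\big).
\]
The variable $u^{|X_S|}$ equals $1$ with probability $\beta=(1-1/K)^K\in[1/4,1/2]$, and is at most $u$ otherwise. Its variance is therefore at least $\beta(1-\beta)(1-u)^2\ge\frac3{16}(1-u)^2$. Thus $I_K'\ge(1-q)(1-u)^2/64$, and (\ref{eq:exp}) yields
\[
P_e\le2N^{3/2}\exp\Big(-\frac{T(1-q)(1-u)^2}{512K}\Big).
\]
The first claim follows. With $K$ times as many tests, $P_e\le2N^{3/2-2K}$. Bounding the maximum over $S$ by the sum gives $\E\lambda_{\max}\le\binom NKP_e\le2N^{3/2-K}\le2/\sqrt N$, which proves the second claim.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conclusions}
The sufficiency theorem of Atia and Saligrama follows from the identity $\E[L_A|\X_S,Y^T]=L_{A\cap S}$, Markov's inequality and the law of large numbers. The resulting bound implies the threshold decoding bound. For binary-output channels with $I_K$ bounded away from zero, it also extends the theorem with its exact constant to $K=N^{o(1)}$. When $K$ is a power of $N$, our estimates give the correct order of $T$ but not the exact constants obtained for specific channels in \cite{SCsoda,CS}.

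\section*{Appendix: Proof of Lemma \ref{lem:exp}}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
We first show that
\begin{equation}
I_i\ge\frac iK\,I_K,
\label{eq:chain}
\end{equation}
a known property of symmetric multiple access channels (see, e.g., \cite{YKE}). Take $S=\{1,\ldots,K\}$ and let $d_j=I(X_j;Y|X_1,\ldots,X_{j-1})$. By independence and symmetry, $d_j=I(X_K;Y,X_1,\ldots,X_{j-1})$, which is nondecreasing in $j$. By the chain rule, $I_i=d_{K-i+1}+\cdots+d_K$. So $I_i$ is the sum of the $i$ largest of $K$ numbers whose total is $I_K$, and (\ref{eq:chain}) follows.

Next, for $r\ge\delta$ we have
\begin{equation}
r^\rho\le1+\rho(1-c)(r-1)+\rho c\log r.
\label{eq:pointwise}
\end{equation}
Indeed, the right side minus the left side vanishes at $r=1$ together with its first derivative. Its second derivative is $\rho(1-\rho)(r^\rho-\delta^\rho)/r^2$, which is nonnegative on $[\delta,\infty)$.

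Apply (\ref{eq:pointwise}) to $r=p(Y|X_B)/p(Y|X_S)$, where $B\subset S$ and $|B|=K-i$. We have $\E r\le\E\sum_yp(y|X_B)=1$ and $\E\log r=-I_i$. Since $c<1$, it follows that $\E r^\rho\le1-\rho cI_i\le e^{-\rho cI_i}$. The tests are independent, so
\[
\E\big[(L_B/L_S)^\rho\big]\le e^{-\rho cTI_i}.
\]

Finally, $\min\{1,\sum_Ba_B\}\le\sum_Ba_B^\rho$ for nonnegative numbers $a_B$. Let $z=(Ne^{-cTI_K/K})^\rho$. Lemma \ref{lem:first}, the bound $\binom{N-K}{i}\le N^i$ and (\ref{eq:chain}) give
\[
P_e\le\sum_{i=1}^K\binom KiN^{\rho i}e^{-\rho cTI_i}\le\sum_{i=1}^K\binom Kiz^i\le e^{Kz}-1.
\]
If $Kz\le1$, the right side is at most $2Kz$. If $Kz>1$, then $P_e\le2Kz$ holds trivially. \hfill$\blacksquare$

\end{document}
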